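\documentclass[reqno]{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\proj}{\mathbf{P}}
\newcommand{\corr}{\Rightarrow}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{Unramified Correspondences over Finite Fields via Prym Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
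\maketitle

\begin{abstract}
We study the Bogomolov--Tschinkel conjecture over $\bar{\F}_p$ for curves with an automorphism of order $2$ or $3$ whose quotient has arbitrary genus. Under a parity condition on the quotient, we show that a single fixed point is enough to produce an \'etale cover dominating $y^2=1-t^4$, respectively $y^2=1-t^6$; in the second case the conjecture follows. We deduce that every curve over $\bar{\F}_p$, for $p$ odd, carries five points such that any cover with even ramification above them has an \'etale cover mapping onto a fixed elliptic curve.
\end{abstract}

\section{Introduction}

Given smooth projective connected curves $X$ and $Y$ over an algebraically closed field, write $X\corr Y$ if some connected finite \'etale cover of $X$ maps onto $Y$. This relation is transitive. We call $X$ \emph{universal} if $X\corr Y$ for every $Y$. Bogomolov and Tschinkel \cite{BT02,BT07} conjectured that every curve of genus at least $2$ over $\bar{\Q}$ or $\bar{\F}_p$ is universal.

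Ellenberg and Hast \cite{EH} showed that Kim's non-abelian Chabauty method proves the finiteness of $X(\Q)$ whenever $X\corr Y$ for a curve $Y$ over $\Q$ of genus at least $2$ with CM Jacobian. Their target is the curve $C_6\colon y^2=1-t^6$, and they point out that the conjecture would extend their argument to all curves. Kim's dimension inequality has since been taken up directly by Zehavi \cite{Zeh}. On the geometric side, Buonerba \cite{Buo} has proved that $C_6$ is universal over $\bar{\Q}$. The analogous statement over finite fields is older.

\begin{theorem}[Bogomolov--Tschinkel \cite{BT02}]
\label{th:bt}
Let $p\geq 5$. Every hyperelliptic curve of genus at least $2$ over $\bar{\F}_p$ is universal.
\end{theorem}

Over either field, then, the problem is to decide which curves $X$ satisfy $X\corr C_6$. The constructions of \cite{BT02}, of Poonen \cite{P} and of \cite{Buo} start from a map of $X$ to a curve of genus at most $2$ with enough multiple fibers. In this paper we work in characteristic $p$ and put no upper bound on the genus of the quotient. We are interested in the two smallest possible multiplicities, $2$ and $3$. Throughout, $q$ is a power of an odd prime $p$ and $k=\bar{\F}_q$. The following is a consequence of Theorem~\ref{th:main} below.

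\begin{corollary}
\label{co:main}
Let $m\in\{2,3\}$ and $q\equiv 1\pmod{2m}$. Let $C/\F_q$ be a curve whose class number is congruent to $2$ modulo $4$, and let $X\to C_k$ be a cyclic cover of degree $m$ with a branch point in $C(\F_q)$.
\begin{enumerate}
\item If $m=3$, then $X$ is universal.
\item If $m=2$, then an \'etale cover of $X$ maps onto the elliptic curve $y^2=x^3-x$.
\end{enumerate}
\end{corollary}

The class number enters only through the following condition. A class $\eta\in\Pic^0(C)$ of order $2$, rational over $\F_q$, defines a geometrically connected \'etale double cover of $C$, unique up to a constant twist. The Artin character $\chi\colon\Pic(C)\to\{\pm1\}$ of this cover is independent of the twist in degree $0$.

\begin{definition}
The class $\eta$ is \emph{odd} if $\chi(\eta)=-1$.
\end{definition}

\begin{theorem}
\label{th:main}
Let $m\geq 2$ and $q\equiv 1\pmod{2m}$. Let $C/\F_q$ be a smooth projective geometrically connected curve with an odd class, and let $a\in C(\F_q)$. Let $X\to C_k$ be a finite morphism of curves whose ramification indices above $a$ are all divisible by $m$. Then
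\[
X\corr C_{2m},\qquad\text{where } C_{2m}\colon y^2=1-t^{2m}.
\]
\end{theorem}

When $m=2$, further branch points can be used to create an odd class. This gives a statement with no hypothesis on the base curve.

\begin{theorem}
\label{th:five}
Let $C$ be a curve of genus $h$ over $k$. There are five points of $C$ such that $X\corr C_4$ for every finite morphism $X\to C$ whose ramification indices above these points are all even.

More precisely, fix a model of $C$ over a finite field, and let $\F_q$ run through the extensions of that field with $q\equiv1\pmod 4$. For $n\geq5$, the proportion of $n$-tuples in $C(\F_q)$ that contain no five such points is at most
\[
\bigl(1-2^{-4h-1}\bigr)^{\lfloor (n-1)/4\rfloor}+o(1)\qquad(q\to\infty).
\]
\end{theorem}

By comparison, if one pulls back $C_4\to\proj^1$ along a general map $C\to\proj^1$, the number of branch points grows with the gonality of $C$.

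\begin{remark}
These results fall well short of the conjecture. We prove nothing about curves over $\bar{\Q}$, because the construction depends on Frobenius, and we obtain no new finiteness theorem for rational points. Over $k$ we prove nothing in the absence of a multiple fiber. For $m=2$ we reach only an elliptic curve, and we have not been able to remove the hypothesis that there is an odd class from Theorem~\ref{th:main}.
\end{remark}

\begin{remark}
The tools are classical. Lemma~\ref{lem:drinfeld} is Drinfeld's vanishing lemma for shtukas of rank one \cite{Dr}; see also \cite{Mum78}. The study of theta functions on such shtukas goes back to Anderson \cite{And}. Lemma~\ref{lem:plucker}, together with the Pl\"ucker relation, is Fay's trisecant identity \cite{Fay}. The fact that one term of this identity becomes a square on a suitable translate of a Prym variety is familiar from the CKP hierarchy. Our contribution is to impose this symmetry and a Frobenius equation at the same time, and to identify the condition under which this is possible.
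\end{remark}

In \S\ref{s:sketch} we outline the argument. In \S\ref{s:theta} we prove two lemmas on theta divisors. In \S\ref{s:cover} we construct an \'etale cover of $C$, and in \S\ref{s:cross} we construct a function on it. Theorem~\ref{th:main} is proved in \S\ref{s:proof}, and the remaining statements are deduced in \S\ref{s:app}.

\section{A sketch of the method}
\label{s:sketch}

The function $t^{2m}$ presents $C_{2m}$ as a Galois cover of $\proj^1$ with ramification indices $2m$, $2$, $2m$ above $0$, $1$, $\infty$. We therefore look for a function, on an \'etale cover of $X$, whose fibers above these three points have the same divisibility.

Let $D$ be a curve of genus $g$. A general line bundle $N$ of degree $g+1$ defines a map $D\to\proj^1$. Given four points $a_1,a_2,x,y$ of $D$, let $f$ be the cross-ratio of their images. Each of the conditions $f=0$, $f=1$, $f=\infty$ says that the points in one of two complementary pairs have the same image. Apart from actual collisions of points, each condition is thus a sum of two theta divisors in the variable $N$. We will keep $a_1,a_2$ fixed and let $x$, $y$ and $N$ move in such a way that these theta divisors are related to one another.

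Write $N=L+x$, and let $F$ denote Frobenius. If
\begin{equation}
\label{eq:sk1}
FL=L+x-y,
\end{equation}
then the four theta divisors above $0$ and $\infty$ are matched in pairs by $F$, and they contribute a multiple of $q-1$ to the divisor of $f$. If $D$ has a free involution $\sigma$, and
\begin{equation}
\label{eq:sk2}
y=\sigma x,\qquad a_2=\sigma a_1,\qquad L+\sigma L=\omega_D+a_1+a_2,
\end{equation}
then the two theta divisors above $1$ are matched by Serre duality, and that fiber is even. Finally, $x$ meets $a_1$ exactly when $y$ meets $a_2$, so each collision counts twice. This last doubling is the reason that multiplicity $m$ on $X$ gives multiplicity $2m$ on the target.

Equation \eqref{eq:sk1} defines an \'etale cover of the $x$-curve, by Lang's theorem. An odd class is what allows it to be solved together with \eqref{eq:sk2}.

\section{Generalities on theta divisors}
\label{s:theta}

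In this section $D/\F_q$ is a smooth projective geometrically connected curve of genus $g\geq1$. We write divisor classes additively, and $\omega_D$ is the canonical class. The letter $F$ denotes the $q$-power Frobenius morphism of any variety over $\F_q$. On $\Pic_D$ it sends the class of $\sum n_iP_i$ to the class of $\sum n_iFP_i$.

Let $\Theta\subset\Pic^{g-1}_D$ be the divisor of effective classes. It is invariant under automorphisms of $D$ and under $M\mapsto\omega_D-M$. Since it is defined over $\F_q$, we have $F^*\Theta=q\Theta$.

\subsection{The vanishing lemma}

\begin{lemma}
\label{lem:drinfeld}
Let $\Omega\supseteq\F_q$ be algebraically closed, and let $x,y\in D(\Omega)$ satisfy $y\neq F^nx$ for all $n\in\Z$. If $M\in\Pic_D^{g-1}(\Omega)$ and $FM=M+x-y$, then $M\notin\Theta$.
\end{lemma}

\begin{proof}
Define classes $M_n$ for $n\in\Z$ by $M_0=M$ and $M_{n+1}=M_n+F^nx$. Induction in both directions gives $FM_n+y=M_{n+1}$.

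Say that $n$ is a \emph{jump} if $h^0(M_n)>h^0(M_{n-1})$. Equivalently, some effective divisor $E$ in the class $M_n$ does not contain $F^{n-1}x$. In that case $FE+y$ is an effective divisor in the class $M_{n+1}$ that does not contain $F^nx$. So if $n$ is a jump, then so is $n+1$.

Suppose $h^0(M_0)>0$. Since $h^0(M_n)=0$ for $n\ll0$, some $n\leq 0$ is a jump. Hence every $n\geq0$ is a jump, and $h^0(M_n)\geq n+1$ for all $n\geq 0$. But $\deg M_n=g-1+n$, so $h^0(M_n)=n$ for large $n$ by Riemann--Roch. This is a contradiction.
\end{proof}

\subsection{Pl\"ucker coordinates}

Let $Z$ be a smooth connected curve over $k$, and let $\pr\colon D_k\times Z\to Z$ be the projection. For a morphism $M\colon Z\to\Pic^{g-1}_D$ whose image is not contained in $\Theta$, put $\Theta(M)=M^*\Theta$. If $\mathcal M$ is a line bundle on $D_k\times Z$ inducing $M$, then the determinantal description of $\Theta$ identifies $\Theta(M)$ with the divisor of lengths of the torsion sheaf $R^1\pr_*\mathcal M$. The properties of $\Theta$ recalled above give
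\begin{equation}
\label{eq:theta}
\Theta(FM)=q\,\Theta(M),\qquad \Theta(\omega_D-\sigma M)=\Theta(M)
\end{equation}
for any automorphism $\sigma$ of $D$. For distinct morphisms $u,v\colon Z\to D_k$, let $\Delta(u,v)$ be the pullback of the diagonal of $D_k\times D_k$ by $(u,v)$.

Fix $N\colon Z\to\Pic_D^{g+1}$ with $h^0(N)=2$ at the generic point, and a line bundle $\NN$ on $D_k\times Z$ inducing it. Then $\VV=\pr_*\NN$ is locally free of rank $2$, and $R^1\pr_*\NN$ is torsion. Let $R$ be its divisor of lengths. For $u\colon Z\to D_k$, let $\NN_u$ be the restriction of $\NN$ to the graph of $u$. Evaluation at $u$ and $v$ has a determinant
\[
p_{uv}\colon\det\VV\longrightarrow\NN_u\otimes\NN_v.
\]

\begin{lemma}
\label{lem:plucker}
Suppose that $u\neq v$ and that the image of $N-u-v$ is not contained in $\Theta$. Then $p_{uv}\neq0$, and
\[
\dv p_{uv}=\Theta(N-u-v)+\Delta(u,v)-R.
\]
\end{lemma}

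\begin{proof}
Let $\Gamma$ be the sum of the graphs of $u$ and $v$. The sheaf $\pr_*\NN(-\Gamma)$ is torsion-free and generically zero, so it vanishes. Hence there is an exact sequence
\[
0\to\VV\to\pr_*(\NN|_\Gamma)\to R^1\pr_*\NN(-\Gamma)\to R^1\pr_*\NN\to0 .
\]
The first map is thus an injection of vector bundles of rank $2$, and its cokernel has divisor $\Theta(N-u-v)-R$. The restriction map $\pr_*(\NN|_\Gamma)\to\NN_u\oplus\NN_v$ is injective, and its cokernel is supported on the intersection of the two graphs, with divisor $\Delta(u,v)$. The map $p_{uv}$ is the determinant of the composite.
\end{proof}

\section{An \'etale cover from the Prym variety}
\label{s:cover}

From now until the end of \S\ref{s:proof}, we keep the notation of Theorem~\ref{th:main}. Let $h$ be the genus of $C$, and let $\eta$ be an odd class. Let $\pi\colon D\to C$ be the associated \'etale double cover, twisted so that $a$ splits into two rational points $a_1$ and $a_2$. Let $\sigma$ be its involution and $\chi$ its Artin character. Thus $D$ has genus $g=2h-1$, and
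\[
\chi(a)=1,\qquad\chi(\eta)=-1.
\]

We use the following results of Mumford \cite{Mum71,Mum74} on the norm map $\Nm\colon\Pic_D\to\Pic_C$. Its kernel has two connected components, an abelian variety $P^+$ and a translate $P^-$. The class $x-\sigma x$ lies in $P^-$ for every point $x$. On the two components of $\Nm^{-1}(\omega_C)$, the function $h^0$ is even and odd, respectively.

Set
\[
P=\Nm^{-1}(\omega_C+\eta+a)\subset\Pic_D^{g}.
\]
Since $\pi^*\eta=0$ and $\pi^*\omega_C=\omega_D$, every $L\in P$ satisfies
\begin{equation}
\label{eq:dual}
L+\sigma L=\omega_D+a_1+a_2 .
\end{equation}

\begin{lemma}
\label{lem:swap}
Frobenius interchanges the two geometric components of $P$.
\end{lemma}

\begin{proof}
By Lang's theorem \cite{Lang}, a torsor under $P^+$ over $\F_q$ has a rational point. A rational point of $\Pic_D$ is represented by a rational divisor, and $\chi$ is trivial on the norm of a rational divisor.

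Frobenius preserves $h^0$, so it preserves each component of $\Nm^{-1}(\omega_C)$. Hence $\omega_C$ is the norm of a rational class, and $\chi(\omega_C)=1$. It follows that
\[
\chi(\omega_C+\eta+a)=-1.
\]
So $P$ has no rational point, and neither of its components can be preserved by Frobenius.
\end{proof}

\begin{lemma}
\label{lem:cover}
The scheme
\[
\{(x,L)\in D_k\times P_k : FL-L=x-\sigma x\}
\]
is a nonempty finite \'etale cover of $D_k$.
\end{lemma}

\begin{proof}
For $L\in P$, the class $FL-L$ has trivial norm, and it lies in $P^-$ by Lemma~\ref{lem:swap}. On each component of $P_k$, the morphism $L\mapsto FL-L$ is a translate of the Lang isogeny $F-1$ of $P^+$. Hence $P_k\to P^-_k$ is finite, \'etale and surjective. The scheme in question is its pullback along $x\mapsto x-\sigma x$.
\end{proof}

Let $Z$ be a connected component of this cover. We regard $x$, $y:=\sigma x$ and $L$ as morphisms defined on $Z$. The composite $Z\to D_k\to C_k$ is finite \'etale. For $i=1,2$, let $Z_i=x^*(a_i)$. These divisors are reduced, disjoint and nonempty, and their sum is the fiber of $Z$ above $a$.

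\section{The divisor of the cross-ratio}
\label{s:cross}

We first check that the theta divisors we need are defined.

\begin{lemma}
\label{lem:generic}
None of the morphisms $L-a_1$, $L-a_2$, $L-y$ maps $Z$ into $\Theta$.
\end{lemma}

\begin{proof}
Work at a geometric generic point of $Z$. There $\sigma x\neq F^nx$ for all $n\in\Z$. Indeed, $\sigma$ has no fixed point, and for $n\neq 0$ the equation has only finitely many solutions, all defined over $k$. Since the points $a_i$ are rational, we have
\[
F(L-a_i)=(L-a_i)+x-y,\qquad F(L-y)=(L-y)+x-Fy .
\]
Now apply Lemma~\ref{lem:drinfeld} to the pairs $(x,y)$ and $(x,Fy)$.
\end{proof}

We may therefore define effective divisors on $Z$ by
\[
A_1=\Theta(L-a_1),\qquad A_2=\Theta(L-a_2),\qquad B=\Theta(L-y).
\]

\begin{lemma}
\label{lem:div}
There is a function $f\in k(Z)$, different from $0$ and $1$, such that
\begin{align}
\dv f&=(q-1)(A_2-A_1)+2(Z_1-Z_2),\label{eq:divf}\\
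\dv(f-1)&=2B-qA_1-A_2-2Z_2.\label{eq:divf1}
\end{align}
\end{lemma}

\begin{proof}
Take $N=L+x$, and let $\NN$ be the pullback of a Poincar\'e bundle. At the generic point, $N-x-y=L-y$ has no cohomology by Lemma~\ref{lem:generic}, so $h^0(N)=2$.

We compute the classes $N-u-v$ for the six pairs among $a_1,a_2,x,y$. We have
\[
N-a_i-x=L-a_i,\qquad N-a_i-y=F(L-a_i),\qquad N-x-y=L-y,
\]
where the middle equality is the defining equation of $Z$. By \eqref{eq:dual},
\[
N-a_1-a_2=\omega_D-\sigma L+x=\omega_D-\sigma(L-y).
\]
Lemma~\ref{lem:generic} shows that none of these six morphisms has image in $\Theta$. For the collisions, we have
\[
\Delta(a_1,x)=\Delta(a_2,y)=Z_1,\qquad \Delta(a_2,x)=\Delta(a_1,y)=Z_2,\qquad \Delta(x,y)=\Delta(a_1,a_2)=0 .
\]
Lemma~\ref{lem:plucker} and \eqref{eq:theta} now give the following table.
\[
\begin{array}{c|cccccc}
uv & a_1x & a_2y & a_1y & a_2x & a_1a_2 & xy\\ \hline
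\dv p_{uv}+R & A_1+Z_1 & qA_2+Z_1 & qA_1+Z_2 & A_2+Z_2 & B & B
\end{array}
\]
The $p_{uv}$ are the $2\times2$ minors of a $2\times4$ matrix, so they satisfy the Pl\"ucker relation
\[
p_{a_1x}\,p_{a_2y}-p_{a_1y}\,p_{a_2x}=p_{a_1a_2}\,p_{xy}.
\]
The three products are nonzero sections of the same line bundle. Put
\[
f=\frac{p_{a_1x}\,p_{a_2y}}{p_{a_1y}\,p_{a_2x}},\qquad\text{so that}\qquad f-1=\frac{p_{a_1a_2}\,p_{xy}}{p_{a_1y}\,p_{a_2x}} .
\]
The divisor $R$ cancels in both quotients, and the formulas are read off from the table.
\end{proof}

\begin{lemma}
\label{lem:even}
The function $f$ is nonconstant, and every zero of $f-1$ has even order.
\end{lemma}

\begin{proof}
Note that $q-1\geq2m\geq4$. By \eqref{eq:divf}, the order of $f$ at a point of $Z_1+Z_2$ is congruent to $\pm2$ modulo $q-1$, and so is not zero. In particular, $f$ is nonconstant.

Let $z$ be a point with $f(z)=1$. Then $\ord_zf=0$, so $z$ does not lie on $Z_1+Z_2$. By \eqref{eq:divf}, the divisors $A_1$ and $A_2$ have the same multiplicity $\alpha$ at $z$. If $\beta$ is the multiplicity of $B$ at $z$, then \eqref{eq:divf1} gives
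\[
\ord_z(f-1)=2\beta-(q+1)\alpha,
\]
which is even.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}
\label{s:proof}

Let $Y$ be a connected component of $X\times_{C_k}Z$. It is a finite \'etale cover of $X$. Since $Z\to C_k$ is \'etale, the ramification indices of $Y\to Z$ above $Z_1+Z_2$ are divisible by $m$.

We now regard $f$ as a function on $Y$. By \eqref{eq:divf} and the congruence $q\equiv1\pmod{2m}$, all of its zeros and poles have order divisible by $2m$. The poles of $1-f$ are those of $f$, and its zeros have even order by Lemma~\ref{lem:even}. Since $p\nmid 2m$, the extension
\[
k(Y)\bigl(f^{1/2m},\,\sqrt{1-f}\,\bigr)\big/k(Y)
\]
is therefore unramified everywhere. It is the function field of a connected finite \'etale cover of $Y$, hence of $X$. The nonconstant functions $f^{1/2m}$ and $\sqrt{1-f}$ define a map from this cover onto $C_{2m}$. \qed

\begin{remark}
The relation $\corr$ allows us to replace $X$ by an \'etale cover. So it is enough to find the odd class on some cover $C'\to C$, over some finite field with $q\equiv 1\pmod{2m}$, such that the normalization of $X\times_CC'$ is \'etale over $X$ and $C'$ has an unramified rational point above $a$. We do not know whether such a cover always exists when $C$ has genus at least $2$. A positive answer would make every curve with a non-free automorphism of order $3$ and such a quotient universal, for $p\geq5$.
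\end{remark}

\section{Application to curves with automorphisms}
\label{s:app}

We begin with the class number criterion.

\begin{proof}[Proof of Corollary~\ref{co:main}]
The $2$-primary part of $\Pic^0(C)$ is generated by a single class $\eta$ of order $2$. The associated double cover is not a constant field extension, so by class field theory $\chi$ is nontrivial on $\Pic^0(C)$. Hence $\chi(\eta)=-1$. A cyclic cover of prime degree is totally ramified above each branch point, so Theorem~\ref{th:main} gives $X\corr C_{2m}$.

If $m=3$, then $p\geq5$, and $C_6$ is universal by Theorem~\ref{th:bt}. If $m=2$, then $C_4$ is a curve of genus $1$ with $j$-invariant $1728$, so it is isomorphic over $k$ to $y^2=x^3-x$.
\end{proof}

\begin{corollary}
Let $K\supseteq\Q(\mu_{12})$ be a number field, and let $X\to C$ be a cyclic cover of curves over $K$, of degree $m\in\{2,3\}$, with a $K$-rational branch point. Suppose that $C$ has genus $h\geq1$, and that the Galois action on the $4$-torsion of its Jacobian has image $\Sp_{2h}(\Z/4)$. Then the conclusion of Corollary~\ref{co:main} holds for the reduction of $X$ at a set of primes of positive density.
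\end{corollary}

\begin{proof}
Let $\gamma\in\Sp_{2h}(\Z/4)$ be block diagonal, with one block $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $h-1$ blocks $\left(\begin{smallmatrix}0&-1\\1&-1\end{smallmatrix}\right)$. Then $\det(1-\gamma)=2\cdot3^{h-1}\equiv2\pmod4$. By the Chebotarev density theorem, a positive density of primes have Frobenius conjugate to $\gamma$. For all but finitely many of them, the cover has good reduction, $q\equiv1\pmod{12}$, and the class number of the reduction of $C$ is congruent to $\det(1-\gamma)$ modulo $4$.
\end{proof}

We now turn to Theorem~\ref{th:five}. Let $C/\F_q$ be any curve, with $q\equiv1\pmod4$, and let $\psi$ be the quadratic character of $\F_q^\times$. Call a quadruple $(b_1,b_2,b_3,b_4)$ of distinct points of $C(\F_q)$ \emph{linked} if there are functions $u,v\in\F_q(C)^\times$ and rational divisors $E_u,E_v$, supported away from the $b_i$, such that
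\[
\dv u=b_1-b_2+2E_u,\qquad\dv v=b_3-b_4+2E_v,\qquad\psi\bigl(v(b_1)v(b_2)\bigr)=-1 .
\]

\begin{lemma}
\label{lem:linked}
Let $(b_1,b_2,b_3,b_4)$ be linked, and let $a\in C(\F_q)$ be a fifth point. If the ramification indices of $X\to C_k$ above these five points are all even, then $X\corr C_4$.
\end{lemma}

\begin{proof}
After multiplying $u$ and $v$ by squares, we may assume that $E_u$ and $E_v$ have disjoint supports, both avoiding the five points. After scaling $u$ by a constant, we may assume that $u(a)v(a)$ is a square. Let $\rho\colon C'\to C$ be the double cover defined by $\sqrt{uv}$. It is branched exactly at the $b_i$, and it has a rational point $a'$ above $a$. Let $b_i'$ be the point above $b_i$.

On $C'$, the divisor of $u$ is twice the divisor
\[
\eta=b_1'-b_2'+\rho^*E_u .
\]
Neither $u$ nor $v$ is a square in $k(C)$, so $u$ is not a square in $k(C')$. Thus $\eta$ has order $2$, and the associated double cover of $C'$ is defined by $\sqrt u$, or equally by $\sqrt v$. Its Artin character satisfies $\chi(b_i')=\psi(v(b_i))$ for $i=1,2$. Let $\chi_v$ be the Artin character of the cover of $C$ defined by $\sqrt v$, which is unramified along $E_u$. Then
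\[
\chi(\rho^*E_u)=\chi_v(\rho_*\rho^*E_u)=\chi_v(2E_u)=1 .
\]
Hence $\chi(\eta)=-1$, and $\eta$ is odd.

Let $X'$ be a component of the normalization of $X\times_{C_k}C'_k$. The divisor of $uv$ is even on $X$, so $X'\to X$ is \'etale. Since $\rho$ is \'etale at $a'$, the ramification indices of $X'\to C'_k$ above $a'$ are even. Theorem~\ref{th:main}, with $m=2$, gives $X'\corr C_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:five}]
Take $q$ large, and fix a base point $b_0\in C(\F_q)$. Let $H=\Pic^0(C)/2\Pic^0(C)$, where $\Pic^0(C)$ is the group of classes rational over $\F_q$, so that $|H|\leq4^h$. Let $c(b)\in H$ be the class of $b-b_0$. By the Cauchy--Schwarz inequality, the proportion of pairs $(b_3,b_4)$ with $b_3\neq b_4$ and $c(b_3)=c(b_4)$ is at least $4^{-h}-o(1)$.

For such a pair, choose $v$ with $\dv v=b_3-b_4+2E_v$. By class field theory, $c(b)$ is the Frobenius of $b$ in a geometrically connected \'etale cover of $C$ with group $H$. The compositum of this cover with the one defined by $\sqrt v$ is again geometrically connected, because the latter is ramified. Its group is $H\times\{\pm1\}$, and its genus is bounded in terms of $h$. By the Weil bound, the pairs $(c(b),\psi(v(b)))$ are equidistributed in $H\times\{\pm1\}$, with error $O_h(q^{-1/2})$. Here $\psi(v(b))$ is defined for $b\neq b_3,b_4$ after modifying $v$ by a square.

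It follows that a proportion at least $\tfrac12\cdot4^{-h}-o(1)$ of the pairs $(b_1,b_2)$ satisfy $c(b_1)=c(b_2)$ and $\psi(v(b_1)v(b_2))=-1$. The first condition provides the function $u$. So the proportion of linked quadruples is at least $2^{-4h-1}-o(1)$.

In an $n$-tuple, reserve one entry for $a$, and form $\lfloor(n-1)/4\rfloor$ disjoint quadruples from the others. These quadruples are independent, and the proportion of $n$-tuples with a repeated entry is $o(1)$. Lemma~\ref{lem:linked} now gives the stated bound. Taking $n=5$ and $q$ large gives the first assertion.
\end{proof}

\end{document}
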